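\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SO}{SO}

\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
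\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}

\begin{document}

\title{A short proof of the Hochs--Wang fixed point formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Wang computed the orbital integrals of the equivariant index of an
elliptic operator, for a proper, cocompact action by a connected semisimple
Lie group. We give a short proof of their formula, valid for every semisimple
group element. We represent the index by an idempotent with small propagation.
Its orbital integral is then equal to an ordinary supertrace on a closed
manifold, so no heat kernel on a noncompact space has to be estimated. The
vanishing of the formula for odd-dimensional $G/K$ is deduced from the Cartan
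involution, without the Connes--Kasparov isomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

Fixed point formulas link index theory to character theory. If a compact Lie
group $G$ acts on a closed manifold $M$, and $D$ is an odd, self-adjoint,
equivariant elliptic operator on $M$, then the theorem of Atiyah, Segal and
Singer \cite{ASII, ASIII} computes the number
\begin{equation}\label{eq compact}
\tr(g|_{\ker D^+})-\tr(g|_{\ker D^-})
\end{equation}
from the symbol of $D$ over the set $M^g$ of points fixed by $g\in G$.

Now let $G$ be connected and semisimple, and let the action be proper and
cocompact. The index of $D$ then lies in $K_0(C^*_rG)$. Integration over the
conjugacy class of a semisimple element $g$ defines a map
$\tau_g\colon K_0(C^*_rG)\to\C$, and the role of \eqref{eq compact} is played by
\begin{equation}\label{eq number}
\tau_g(\ind_G(D)).
\end{equation}
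Hochs and Wang \cite{HW} extended the Atiyah--Segal--Singer formula to this
number, for almost all $g$, and derived Harish-Chandra's character formula for
the discrete series from it. The purpose of this paper is to give a simpler
proof of their fixed point formula, which is Theorem \ref{thm main} below.

The argument in \cite{HW} represents the index by heat operators on $M$. Their
kernels are not supported near the diagonal, and most of the work goes into
controlling them at large distances. The Dirac operator is split along a slice,
its heat kernel is placed in a Schwartz algebra, the assembly map is compared
with the coarse index, and a Gaussian bound is integrated over the conjugacy
class of $g$. The last step causes the restriction to almost all $g$. Hochs,
Wang and Wang \cite{HWW} later treated all semisimple elements of linear
groups, also on manifolds with boundary. Piazza, Posthuma, Song and Tang
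\cite{PPST} noted that the splitting of the Dirac operator holds only up to a
term of order zero. They gave a detailed proof for Dirac operators and all
semisimple elements of connected linear reductive groups, based on global
Gaussian estimates for the heat kernel.

We avoid analysis at large distances altogether. We compute the index from a
function of a Dirac operator whose Fourier transform is supported in a small
interval. Then \eqref{eq number} is an integral over a fixed compact set
(Proposition \ref{prop trace}). If $g$ has no fixed points, the integrand is
zero. Otherwise, we embed a neighbourhood of that compact set in a closed
manifold, without changing the integrand, and apply the classical local index
theorem there (Proposition \ref{prop Dirac}). The two results from index theory
that we take as given, the local index theorem on closed manifolds and the
reduction of elliptic operators to Dirac operators in $K$-homology, are also
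taken as given in \cite{HW}.

The theorem also asserts that \eqref{eq number} vanishes if $G/K$ is
odd-dimensional, for a maximal compact subgroup $K<G$. In \cite{HW}, this is a
consequence of the Connes--Kasparov isomorphism. We observe instead that the
Cartan involution changes the sign of the fixed point integral (Subsection
\ref{sec odd}).

The analytic devices used here have a long history. Truncating the Fourier
transform of a Gaussian goes back to Cheeger, Gromov and Taylor \cite{CGT}, and
is a standard way to localise in index theory; see for example \cite{BL}. Index
idempotents supported near the diagonal were used by Connes and Moscovici
\cite{CM}. The closest precedents concern discrete groups. Xie and Yu remark in
the appendix to \cite{XY} that finite propagation removes growth conditions
from the $L^2$-Lefschetz formula for such groups. Piazza, Posthuma, Song and
Tang \cite{PPST2} prove higher Lefschetz formulas for them by approximating the
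heat idempotent with one of finite propagation. Our contribution is to carry
this method out for orbital integrals on Lie groups and the index in
$K_0(C^*_rG)$, and to add the symmetry argument for odd-dimensional $G/K$.

\section{Preliminaries and the result}\label{sec prelim}

Let $G$ be a connected semisimple Lie group with finite centre, not necessarily
linear, and let $K<G$ be maximal compact. (Finiteness of the centre is implicit
in the use of the Cartan decomposition in \cite{HW}, and is explicit where the
theorem is restated in \cite{HW2}.) Fix a semisimple element $g\in G$, with
centraliser $Z$. The group $Z$ is unimodular, and we choose invariant measures
on $G$, $Z$ and $G/Z$ with $dx=dz\,d(xZ)$. The conjugacy class of $g$ is
closed. (For $\Ad(G)$, see Proposition 10.1 in \cite{BHC}; the class of $g$ is
a connected component of the inverse image of the class of $\Ad(g)$.) So the
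map $xZ\mapsto xgx^{-1}$ from $G/Z$ to $G$ is proper.

By a \emph{cocompact $G$-manifold} we mean a Riemannian manifold without
boundary on which $G$ acts properly and isometrically, with compact quotient.
Such a manifold is complete. Let $M$ be one. Let $E=E^+\oplus E^-$ be a
$\Z_2$-graded Hermitian $G$-vector bundle over $M$, and $D$ an odd,
self-adjoint, equivariant elliptic differential operator on $E$. We write
$\ind_G(D)\in K_0(C^*_rG)$ for the image of its class $[D]\in K_0^G(M)$ under
the assembly map \cite{BCH}.

\subsection{Orbital integrals}\label{sec orbital}

We first recall why \eqref{eq number} is defined. Let $\Xi$ be Harish-Chandra's
basic spherical function, and let $\ell(x)$ be the distance from $eK$ to $xK$
in $G/K$. Set $w=\Xi\cdot(1+\ell)^{-m}$, and let $\cS$ be the completion of
$C_c(G)$ in the norm $\sup |f|/w$. We fix $m$ so large that the following hold.
\begin{itemize}
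\item The space $\cS$ is a Banach algebra under convolution (after rescaling
the norm). It is continuously and densely included in $C^*_rG$, and closed
under holomorphic functional calculus there. See Proposition 4.1.2 and Section
4.2 in \cite{Lafforgue}.
\item The integral $\int_{G/Z}w(xgx^{-1})\,d(xZ)$ is finite. See Theorem 6 in
\cite{HC}.
\end{itemize}
The orbital integral
\[
\tau_g(f)=\int_{G/Z}f(xgx^{-1})\,d(xZ)
\]
is a trace on $C_c(G)$ by Fubini's theorem, and hence a continuous trace on
$\cS$. It induces
\[
\tau_g\colon K_0(C^*_rG)=K_0(\cS)\to\C.
\]
This is the map used in \cite{HW}, where it is constructed from the same two
facts via Harish-Chandra's Schwartz algebra $\cC(G)\subset\cS$. We will need no
other harmonic analysis.

\subsection{Cutoff functions}

A subset of a proper $Z$-manifold is \emph{$Z$-cocompact} if it equals $ZC$ for
a compact set $C$.

\begin{lemma}\label{lem Xr}
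Let $X$ be a cocompact $G$-manifold. For every $r\geq0$, the set
\[
X_r=\{y\in X;\ d(y,gy)\leq r\}
\]
is $Z$-cocompact. If $X^g=X_0$ is empty, then $X_r$ is empty for some $r>0$.
\end{lemma}
\begin{proof}
Choose a compact set $C$ with $GC=X$. Suppose that $x^{-1}y\in X_r$, with
$x\in G$ and $y\in C$. Then $d(y,xgx^{-1}y)\leq r$. The action is proper, so
this confines $xgx^{-1}$ to a compact subset of $G$, and therefore $xZ$ to a
compact subset of $G/Z$. Thus $x\in C'Z$ for a fixed compact set $C'\subset G$,
and the closed, $Z$-invariant set $X_r$ lies in $Z(C')^{-1}C$. If $X^g$ is
empty and $X_1$ is not, then the $Z$-invariant function $y\mapsto d(y,gy)$ has
a positive minimum on $X_1$. This gives the last claim.
\end{proof}

A \emph{cutoff function} on a proper $Z$-manifold $Y$ is a continuous function
$c\geq0$ such that $\int_Zc(zy)\,dz=1$ for all $y\in Y$, and whose support has
compact intersection with every $Z$-cocompact set. Smooth cutoff functions
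always exist.

\begin{lemma}\label{lem Stokes}
Suppose that $Y$ has a $Z$-invariant orientation. Let $\alpha$ and $\beta$ be
$Z$-invariant differential forms on $Y$ with $Z$-cocompact supports. Then
$\int_Yc\,\alpha$ does not depend on the cutoff function $c$, and
$\int_Yc\,d\beta=0$.
\end{lemma}
\begin{proof}
Since $Z$ is unimodular, every compactly supported form $\omega$ satisfies
\[
\int_Y\omega=\int_Yc\int_Zz^*\omega\,dz.
\]
For the first claim, take $\omega=c'\alpha$ for a second cutoff function $c'$.
For the second, take $\omega=d(c'\beta)$ with $c'$ smooth, and apply Stokes'
theorem.
\end{proof}

\subsection{The fixed point formula}\label{sec result}

Let $\pi\colon TM\to M$ be the projection, and let
$\sigma_D\colon\pi^*E^+\to\pi^*E^-$ be the principal symbol of $D^+$. The
Levi-Civita connection gives an isomorphism
\begin{equation}\label{eq TTM}
T(TM)\cong\pi^*TM\otimes\C,
\end{equation}
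in which vertical vectors are real and horizontal vectors are imaginary. This
defines a $G$-invariant almost complex structure and Hermitian metric on $TM$.
It also orients $TM^g=(TM)^g$, in the way that absorbs the sign
$(-1)^{\dim M^g}$ in \cite{ASIII}. Let $\cN$ be the normal bundle of $M^g$.
Integrals over fixed point sets are sums over their components.

Since the formula involves a cutoff function, the characteristic classes in it
have to be represented by $Z$-invariant forms. We make this explicit. Call a
triple $\nabla=(\nabla^+,\nabla^-,\nabla^T)$ of $G$-invariant connections on
the bundles $\pi^*E^+$, $\pi^*E^-$ and $\pi^*TM$ over $TM$ \emph{admissible} if
$\nabla^T$ is metric, and $\sigma_D$ intertwines $\nabla^+$ and $\nabla^-$
outside the closed unit ball bundle. To construct such a triple, pull back
invariant connections from $M$, and patch the first one with
$\sigma_D^{-1}\nabla^-\sigma_D$ using a function of the norm on $TM$.

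For an equivariant vector bundle $V$ with an invariant connection of curvature
$R$, we write $\ch_g(V)=\tr(ge^{-R/2\pi i})$, a form on the fixed point set.
For graded bundles we use the supertrace. Over $TM^g$, the splitting
$\pi^*TM=\pi^*TM^g\oplus\pi^*\cN$ is determined by the action of $g$, so
$\nabla^T$ preserves it. We obtain the closed, $Z$-invariant form
\begin{equation}\label{eq alpha}
\alpha(\nabla)=\bigl(\ch_g(\pi^*E^+)-\ch_g(\pi^*E^-)\bigr)\,
\frac{\Todd(\pi^*TM^g\otimes\C)}{\ch_g(\Bigwedge\pi^*\cN\otimes\C)}
\end{equation}
on $TM^g$. The denominator is invertible, because its degree zero part is
$\det(1-g|_{\cN})$. The first factor represents $\ch([\sigma_D](g))$. It is
supported in the unit ball bundle of $M^g$, which is $Z$-cocompact by Lemma
\ref{lem Xr}.

The line segment between two admissible triples consists of admissible
triples. So the corresponding forms \eqref{eq alpha} differ by the differential
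of a $Z$-invariant transgression form, again supported in the unit ball bundle.
By Lemma \ref{lem Stokes}, the number
\begin{equation}\label{eq I}
I_g(D)=\int_{TM^g}c\,\alpha(\nabla)
\end{equation}
depends neither on $\nabla$ nor on the cutoff function $c$ on $TM^g$. In
particular, $c$ may be the pullback of a cutoff function $c^g$ on $M^g$. The
integral in the following theorem is $I_g(D)$.

\begin{theorem}\label{thm main}
Let $g\in G$ be any semisimple element.
\begin{enumerate}
\item[(a)] If no compact subgroup of $G$ contains $g$, then
$\tau_g(\ind_G(D))=0$. Otherwise,
\[
\tau_g(\ind_G(D))=\int_{TM^g}c^g\,
\frac{\ch\bigl([\sigma_D](g)\bigr)\Todd(TM^g\otimes\C)}
{\ch\bigl([\Bigwedge\cN\otimes\C](g)\bigr)}.
\]
\item[(b)] If $\dim(G/K)$ is odd, then $\tau_g(\ind_G(D))=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{HW} consists of part (b), and of part (a) for
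even-dimensional $G/K$ and for elements $g$ whose Gaussian orbital integral is
finite. So it is contained in Theorem \ref{thm main}. The derivation of the
character formula in Section 5 of \cite{HW} can be used without change.
\end{remark}

\subsection{Three classical results}\label{sec classical}

By a \emph{Dirac operator} $D_X^W$ we mean the $\Spinc$-Dirac operator on an
even-dimensional Riemannian $\Spinc$-manifold $X$, twisted by a Hermitian
vector bundle $W$. It is built from the Levi-Civita connection and Hermitian
connections on $W$ and the determinant line bundle $L_{\det}$. We call it
equivariant for a group if that group acts on all of these data.

The first result is finite propagation speed; see \cite{CGT} and Section 10.3
in \cite{HR}. An operator has \emph{propagation at most $r$} if its Schwartz
kernel is supported in $\{(y,y');\ d(y,y')\leq r\}$.

\begin{theorem}\label{thm wave}
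Let $X$ be complete, and let $f$ be a bounded continuous function on $\R$ whose
distributional Fourier transform is supported in $[-r,r]$. Then $f(D_X^W)$ has
propagation at most $r$. If $f$ is also a Schwartz function, then $f(D_X^W)$
has a smooth kernel $\kappa$, and $\kappa(\,\cdot\,,y)$ depends only on the
restriction of $D_X^W$ to the ball of radius $r+1$ around $y$.
\end{theorem}

The second is the local equivariant index theorem on closed manifolds. See
Theorems 6.11 and 6.16 in \cite{BGV}, and also \cite{Duistermaat}.

\begin{theorem}\label{thm local}
Let $D_Y^W$ be a Dirac operator on a closed manifold $Y$, equivariant for a
compact Lie group containing $g$. Then for all $\psi\in C^\infty(Y)$,
\[
\lim_{t\downarrow0}\Str\bigl(\psi\,g\,e^{-t^2(D_Y^W)^2}\bigr)
=\int_{Y^g}\psi\,\AS_g(Y)\ch_g(W).
\]
\end{theorem}

Here $\AS_g(Y)$ is the Atiyah--Segal--Singer form. If $\nu$ is the normal
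bundle of $Y^g$, it equals
\[
\hat A(Y^g)\,e^{c_1(L_{\det})/2}\det\bigl(1-ge^{-R^{\nu}/2\pi i}\bigr)^{-1/2}
\]
times a locally constant phase in the complexified orientation line of $Y^g$,
which is determined by the action of $g$ on spinors. We only use two of its
properties. It is a Chern--Weil form in the connections on $TY$ and
$L_{\det}$, so it is defined locally. And if the $\Spinc$-structure comes from
an invariant almost complex structure, then the same Chern--Weil expression,
evaluated on an invariant Hermitian connection on $TY$ and the connection it
induces on $L_{\det}$, is the holomorphic Lefschetz integrand
\begin{equation}\label{eq Todd}
\Todd(TY^g)/\ch_g(\Bigwedge_{\C}\nu^*).
\end{equation}

The third result is Kasparov's form of the reduction to Dirac operators,
Theorem 4.2 in \cite{Kasparov}. It is an identity in $K$-homology, valid for
any proper isometric action on a complete manifold.

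\begin{theorem}\label{thm Kasparov}
Let $[\sigma_D]\in KK^G(C_0(M),C_0(TM))$ be the class of the symbol of $D$. Let
$[D_{TM}]\in KK^G(C_0(TM),\C)$ be the class of the Dolbeault--Dirac operator of
the almost complex manifold $TM$. Then
\[
[D]=[\sigma_D]\otimes_{C_0(TM)}[D_{TM}]\quad\in K_0^G(M).
\]
\end{theorem}

\section{A trace formula with compact support}\label{sec trace}

In this section, $X$ is a cocompact $G$-manifold with a $G$-equivariant Dirac
operator $D_X^W$, and $c$ is a smooth cutoff function for the action by $Z$ on
$X$. We write $H=H^+\oplus H^-$ for the space of $L^2$-sections on which
$D_X^W$ acts, and $\str$ for the fibrewise supertrace.

\begin{definition}
Let $\varepsilon>0$. An \emph{$\varepsilon$-normalising function} is a smooth,
odd function $\chi\colon\R\to\R$ such that $\chi(s)\to1$ as $s\to\infty$, the
function $1-\chi^2$ is Schwartz, and the Fourier transform of $\chi$ is
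supported in $[-\varepsilon,\varepsilon]$.
\end{definition}

\begin{proposition}\label{prop trace}
Let $\chi$ be an $\varepsilon$-normalising function, set $f=(1-\chi^2)^2$, and
let $\kappa$ be the kernel of $f(D_X^W)$. Then
\[
\tau_g(\ind_G(D_X^W))=\int_Xc(y)\str\bigl(g\kappa(g^{-1}y,y)\bigr)\,dy.
\]
The integrand is supported in the compact set $\supp(c)\cap X_{4\varepsilon}$.
\end{proposition}

\subsection{Operator-valued functions}

Let $\cL^1(H)$ be the algebra of trace class operators. For
$\phi\in C_c(G,\cL^1(H))$, write $|\phi|(x)=\|\phi(x)\|_1$. Let $\cS_H$ be the
completion of $C_c(G,\cL^1(H))$ in the norm $\sup|\phi|/w$. We have
$|\phi*\phi'|\leq|\phi|*|\phi'|$. Similarly, the norm of convolution by $\phi$
on $L^2(G,H)$ is at most the norm of $|\phi|$ in $C^*_rG$. So $\cS_H$ is a
Banach algebra with a continuous homomorphism to $C^*_rG\otimes\cK(H)$. The
operator trace defines a continuous linear map $\Tr\colon\cS_H\to\cS$.

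\begin{lemma}\label{lem SH}
The functional $\tau_g\circ\Tr$ is a trace on $\cS_H$. The map it induces on
$K_0(\cS_H)$ is the composition
\[
K_0(\cS_H)\to K_0(C^*_rG\otimes\cK(H))=K_0(C^*_rG)\xrightarrow{\tau_g}\C.
\]
\end{lemma}
\begin{proof}
Let $p_n$ be the projection onto the span of the first $n$ vectors of an
orthonormal basis of $H$. Then $p_nTp_n\to T$ in trace norm, uniformly for $T$
in compact subsets of $\cL^1(H)$. So the closed subalgebras
$p_n\cS_Hp_n=M_n(\cS)$ have dense union, which implies the first claim. By
continuity of $K_0$ for Banach algebras, every class in $K_0(\cS_H)$ comes from
one of these subalgebras. On $K_0(M_n(\cS))$, the two maps agree by definition.
\end{proof}

\subsection{Kernels with finite propagation}

Let $\cA$ be the algebra of $G$-equivariant operators on $H$ with smooth
kernels and finite propagation. Fix a real function $h\in C_c^\infty(X)$ such
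that $\int_Gh(xy)^2\,dx=1$ for all $y\in X$. We view $h$ and the elements of
$G$ as operators on $H$. For $T\in\cA$ and $x\in G$, set
\[
\Phi_T(x)=h\,x\,T\,h.
\]
This operator has a smooth kernel, which is supported in
$\supp(h)\times\supp(h)$ and depends smoothly on $x$. By properness and finite
propagation, it is zero for $x$ outside a compact set. Hence
$\Phi_T\in C_c(G,\cL^1(H))$.

\begin{lemma}\label{lem unfold}
Let $T\in\cA$ have kernel $\kappa$ and propagation at most $r$. The function
$k(y)=\tr(g\kappa(g^{-1}y,y))$ is supported in $X_r$, and
\[
\tau_g(\Tr\Phi_T)=\int_Xc(y)k(y)\,dy.
\]
\end{lemma}
\begin{proof}
The claim about the support is immediate. By Lemma \ref{lem Xr}, it implies
that $ck$ has compact support. The function $k$ is the fibrewise trace of the
kernel of $gT$ on the diagonal. It is $Z$-invariant, because $gT$ commutes with
$Z$. Since $\Phi_T(xgx^{-1})=hx(gT)x^{-1}h$, we have
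\[
\Tr\Phi_T(xgx^{-1})=\int_Xh(xy)^2k(y)\,dy.
\]
Fubini's theorem and the substitution $y\mapsto z^{-1}y$ now give
\[
\begin{split}
\int_Xc(y)k(y)\,dy
&=\int_{G/Z}\int_Z\int_Xh(xzy)^2c(y)k(y)\,dy\,dz\,d(xZ)\\
&=\int_{G/Z}\int_Xh(xy)^2k(y)\,dy\,d(xZ)=\tau_g(\Tr\Phi_T).
\end{split}
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop trace}}

The operator $F=\chi(D_X^W)$ represents the $K$-homology class of $D_X^W$. It
is equivariant, and properly supported by Theorem \ref{thm wave}. So the
definition of the assembly map in \cite{BCH} applies to it directly. Let $\cE$
be the Hilbert $C^*_rG$-module obtained by completing the space of compactly
supported sections in $H$, with inner product and module structure
\[
\langle v,v'\rangle(x)=(v,xv')_H,\qquad
v\cdot a=\int_Ga(x)\,x^{-1}v\,dx\quad(a\in C_c(G)).
\]
Then $F$ defines a Fredholm operator on $\cE$, and $\ind_G(D_X^W)$ is the index
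of its part $F^+\colon\cE^+\to\cE^-$.

Define module maps between $\cE$ and $C^*_rG\otimes H$, on compactly supported
elements, by
\[
(Vv)(x)=hxv,\qquad V^*u=\int_Gx^{-1}hu(x)\,dx.
\]
They are formally adjoint to each other, and $V^*V=\int_Gx^{-1}h^2x\,dx=1$. So
$V$ extends to an adjointable isometry, and the canonical map
$K_0(\cK(\cE))\to K_0(C^*_rG)$ is induced by $T\mapsto VTV^*$. For $T\in\cA$,
\[
(VTV^*u)(x)=\int_GhxTx'^{-1}hu(x')\,dx'=(\Phi_T*u)(x).
\]
It follows that $\Phi\colon\cA\to\cS_H$ is a homomorphism, and that
$T=V^*\Phi_TV$ is a compact operator on $\cE$.

Write $1-F^2=R_+\oplus R_-$ on $H^+\oplus H^-$. The usual formula for the
boundary map in $K$-theory, with $F^-$ as a parametrix for $F^+$ (see Section 2
in \cite{CM}), represents the index of $F^+$ by $[P]-[P_0]$, where
\[
P=\begin{pmatrix}R_+^2&R_+(1+R_+)F^-\\ R_-F^+&1-R_-^2\end{pmatrix},
\qquad
P_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
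\]
By Theorem \ref{thm wave}, the entries of $P-P_0$, extended by zero to $H$, lie
in $\cA$. So $[P]-[P_0]$ is a class in $K_0(\cA)$, and its image under $\Phi$ is
a class in $K_0(\cS_H)$ that maps to $\ind_G(D_X^W)$. By Lemma \ref{lem SH},
\[
\tau_g(\ind_G(D_X^W))=\tau_g(\Tr\Phi_{R_+^2})-\tau_g(\Tr\Phi_{R_-^2}).
\]
The operator $R_+^2\oplus R_-^2=f(D_X^W)$ has propagation at most
$4\varepsilon$, so Lemma \ref{lem unfold} completes the proof.
\hfill$\square$

\section{Passing to a closed manifold}\label{sec closed}

We keep the notation of Section \ref{sec trace}, and prove the fixed point
formula for Dirac operators.

\begin{proposition}\label{prop Dirac}
We have
\[
\tau_g(\ind_G(D_X^W))=\int_{X^g}c\,\AS_g(X)\ch_g(W),
\]
where the right hand side is zero if $X^g$ is empty.
\end{proposition}

The proof needs a good choice of normalising function, and a closed manifold.

\subsection{Approximating the Gaussian}

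\begin{lemma}\label{lem Gauss}
For every $\varepsilon>0$, there are $\varepsilon$-normalising functions
$\chi_t$, for $t>0$, such that $f_t=(1-\chi_t^2)^2$ satisfies
\[
\lim_{t\downarrow0}\ \sup_{s\in\R}\,(1+s^2)^n\,\bigl|f_t(s)-e^{-t^2s^2}\bigr|=0
\qquad\text{for all $n\geq0$.}
\]
\end{lemma}
\begin{proof}
The function $\gamma(s)=\sign(s)(1-e^{-s^2/2})^{1/2}$ is smooth and odd, and
$\gamma'$ is Schwartz. Choose a real, even function
$\eta\in C_c^\infty(-\varepsilon,\varepsilon)$ equal to $1$ near zero. Define
$\chi_t$ by multiplying the Fourier transform of $s\mapsto\gamma(ts)$ by
$\eta$. Then $\chi_t$ is real and odd. The difference
$\delta_t(s)=\chi_t(s)-\gamma(ts)$ has Fourier transform
\[
\hat\delta_t(u)=\frac{\eta(u)-1}{iu}\;\widehat{\gamma'}(u/t).
\]
The first factor vanishes near zero, and it and all its derivatives are
bounded. Since $\widehat{\gamma'}$ is Schwartz, the functions $\hat\delta_t$ are
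Schwartz and tend to zero in the Schwartz topology as $t\downarrow0$. The same
is then true of $\delta_t$. The remaining claims follow from
\[
1-\chi_t(s)^2=e^{-t^2s^2/2}-\delta_t(s)\bigl(2\gamma(ts)+\delta_t(s)\bigr).
\qedhere
\]
\end{proof}

\subsection{A double}

\begin{lemma}\label{lem double}
Let $L<G$ be a compact subgroup, and let $U\subset X$ be open, relatively
compact and $L$-invariant. There is a closed manifold $Y$ with an
$L$-equivariant Dirac operator $D_Y^W$ that contains $U$ as an invariant open
subset, such that the action and all data defining $D_Y^W$ agree on $U$ with
those for $D_X^W$.
\end{lemma}
\begin{proof}
Averaging over $L$ gives a smooth, proper, $L$-invariant function
$\varphi\colon X\to[0,\infty)$ that vanishes on $U$. Let $a>0$ be a regular
value of $\varphi$. Then
\[
Y=\{(y,s)\in X\times\R;\ \varphi(y)+s^2=a\}
\]
is a compact, $L$-invariant hypersurface without boundary. In the induced
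metric, it contains the isometric copy $U\times\{\sqrt a\}$ of $U$. Let
$q\colon Y\to X$ be the projection. The outward unit normal gives an
equivariant isometry $TY\oplus\R\cong q^*TX\oplus\R$, which is the identity
over $U\times\{\sqrt a\}$. So $Y$ inherits an equivariant $\Spinc$-structure
extending the one on $U$, with determinant line bundle $q^*L_{\det}$. Finally,
pull back $W$ and the connections on $W$ and $L_{\det}$ along $q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop Dirac}}

If $X^g$ is empty, use Lemma \ref{lem Xr} to choose $r>0$ such that $X_r$ is
empty. Otherwise, take $r=1$. Let $f_t$ be as in Lemma \ref{lem Gauss}, with
$\varepsilon=r/4$, and let $\kappa_t$ be the kernel of $f_t(D_X^W)$. In the
first case, the integrand in Proposition \ref{prop trace} is zero, and we are
done.

In the second case, $g$ lies in the stabiliser $L$ of a point, which is
compact. Since $\supp(c)\cap X_1$ is compact, there is a function
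$\psi\in C_c^\infty(X)$ equal to $c$ on $X_1$. The function
$y\mapsto\kappa_t(g^{-1}y,y)$ vanishes outside $X_1$. So by Proposition
\ref{prop trace}, for all $t>0$,
\[
\tau_g(\ind_G(D_X^W))=\int_X\psi(y)\str\bigl(g\kappa_t(g^{-1}y,y)\bigr)\,dy.
\]
Let $U$ be a relatively compact, $L$-invariant open set containing all points
at distance at most $2$ from $\supp(\psi)$. Let $Y$ be as in Lemma
\ref{lem double}. By Theorem \ref{thm wave}, the kernels of $f_t(D_X^W)$ and
$f_t(D_Y^W)$ agree on $U\times\supp(\psi)$. We obtain the exact equality
\begin{equation}\label{eq exact}
\tau_g(\ind_G(D_X^W))=\Str\bigl(\psi\,g\,f_t(D_Y^W)\bigr)
\qquad\text{for all $t>0$.}
\end{equation}

Because $Y$ is closed, the operator $(1+(D_Y^W)^2)^{-n}$ is trace class for
large $n$. So Lemma \ref{lem Gauss} shows that
$f_t(D_Y^W)-e^{-t^2(D_Y^W)^2}$ tends to zero in trace norm as $t\downarrow0$.
By Theorem \ref{thm local}, the right hand side of \eqref{eq exact} therefore
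tends to
\[
\int_{Y^g}\psi\,\AS_g(Y)\ch_g(W)=\int_{X^g}c\,\AS_g(X)\ch_g(W).
\]
Here we used that $\psi$ is supported in $U$ and equals $c$ on $X^g$.
\hfill$\square$

\section{Proof of Theorem \ref{thm main}}

\subsection{General elliptic operators}

We pass from $D$ to Dirac operators by the clutching construction of Baum and
Douglas \cite{BD}, as is done in Section 5 of \cite{Wang} and in \cite{HW}. We
keep a difference of two twisting bundles, so that the resulting integrand is
supported in $TM^g$ and can be read off directly.

Let $p\colon\Sigma\to M$ be the unit sphere bundle of $TM\oplus\R$.
Stereographic projection identifies $TM$ with the complement of the section
$(0,-1)$, and sends the zero section to $(0,1)$. Choose a $G$-invariant metric
on $\Sigma$ that equals the metric defined by \eqref{eq TTM} on the open ball
bundle $B\subset TM$ of radius $2$. Then $\Sigma$ is an even-dimensional,
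cocompact $G$-manifold. The outward normal to the fibres gives an isomorphism
\[
T\Sigma\oplus\R\cong p^*(TM\otimes\C)\oplus\R,
\]
and hence an equivariant $\Spinc$-structure on $\Sigma$. Along the zero section
of $TM$, this is the $\Spinc$-structure of the almost complex structure
\eqref{eq TTM}. Since $TM$ deformation retracts equivariantly onto its zero
section, the two structures are isomorphic over all of $TM$.

Set $W^-=p^*E^-$. Let $W^+\to\Sigma$ be obtained by gluing $\pi^*E^+$ over $TM$
to $p^*E^-$ over the complement of the zero section, via $\sigma_D$. Give $W^+$
and $W^-$ invariant Hermitian metrics and connections that agree outside the
closed unit ball bundle of $TM$. Together with the pullback $\nabla^T$ of the
Levi-Civita connection, the restrictions of these connections to $TM$ form an
admissible triple $\nabla$.

Let $j\colon C_0(TM)\to C_0(\Sigma)$ be extension by zero. By construction,
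$j_*[\sigma_D]=[W^+]-[W^-]$ in $KK^G(C_0(M),C_0(\Sigma))$. The class of the
untwisted Dirac operator $D_\Sigma$ restricts to the corresponding class on the
open subset $TM$, so $j^*[D_\Sigma]=[D_{TM}]$. Theorem \ref{thm Kasparov}
therefore gives
\[
[D]=([W^+]-[W^-])\otimes_{C_0(\Sigma)}[D_\Sigma]
=p_*\bigl([D_\Sigma^{W^+}]-[D_\Sigma^{W^-}]\bigr).
\]
By naturality of the assembly map and Proposition \ref{prop Dirac},
\begin{equation}\label{eq Sigma}
\tau_g(\ind_G(D))=\int_{\Sigma^g}c\,\AS_g(\Sigma)\bigl(\ch_g(W^+)-\ch_g(W^-)\bigr),
\end{equation}
where $c$ is a smooth cutoff function on $\Sigma$.

The last factor in \eqref{eq Sigma} is supported in the unit ball bundle in
$TM^g$, and equals the first factor in \eqref{eq alpha}. On $B^g$, replace the
connections defining $\AS_g(\Sigma)$ by the Hermitian connection
$\nabla^T\otimes\C$ on \eqref{eq TTM} and the connection it induces on
$L_{\det}$. This changes $\AS_g(\Sigma)$ by the differential of a $Z$-invariant
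form on $B^g$. The last factor is closed and has $Z$-cocompact support in
$B^g$, so by Lemma \ref{lem Stokes} the integral does not change. The tangent
and normal bundles of $B^g$ are $\pi^*TM^g\otimes\C$ and $\pi^*\cN\otimes\C$,
and the latter is isomorphic to its dual as a bundle with connection and
$g$-action. So by \eqref{eq Todd}, the new form is the second factor in
\eqref{eq alpha}. We conclude that
\begin{equation}\label{eq final}
\tau_g(\ind_G(D))=I_g(D).
\end{equation}
If $g$ lies in no compact subgroup, then $M^g$ is empty because stabilisers are
compact, and $I_g(D)=0$. This proves part (a).

\subsection{The odd-dimensional case}\label{sec odd}

Suppose that $\dim(G/K)$ is odd. No assumption on this dimension was used for
\eqref{eq final}, so it is enough to show that $I_g(D)=0$. We may assume that
$g$ lies in a compact subgroup and, after conjugating $K$, that $g\in K$. Let
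$\theta$ be the Cartan involution of $G$ that fixes $K$, and let $\kp$ be its
$-1$ eigenspace in the Lie algebra. Since $K$ is connected, $\Ad(g)|_{\kp}$
lies in $\SO(\kp)$. So its fixed subspace $\kp^g$ has even codimension, and
hence odd dimension.

Abels' theorem \cite{Abels} states that $M=G\times_KN$ for a $K$-invariant
submanifold $N\subset M$. Thus $TM=G\times_KQ$, with $Q=TM|_N$. Define an
involution $\vartheta$ of $TM$ by
\[
\vartheta[x,\xi]=[\theta(x),\xi]\qquad(x\in G,\ \xi\in Q).
\]
(It fixes $Q$ pointwise, and is not the derivative of a map on $M$.) By the
Cartan decomposition, $(A,\xi)\mapsto[\exp(A),\xi]$ is a $K$-equivariant
diffeomorphism from $\kp\times Q$ to $TM$. In these coordinates,
\[
TM^g=\kp^g\times Q^g,\qquad\vartheta(A,\xi)=(-A,\xi).
\]
So $\vartheta$ maps each component of $TM^g$ to itself, and reverses its
orientation.

Every $G$-vector bundle $\mathcal{V}\to TM$ equals
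$G\times_K(\mathcal{V}|_Q)$, so $\vartheta$ lifts to it by the same formula.
These lifts preserve invariant metrics, commute with equivariant bundle maps
such as $\sigma_D$, and satisfy $\vartheta\circ x=\theta(x)\circ\vartheta$ for
all $x\in G$. In particular, they commute with $g$. Also, $\vartheta$ preserves
the unit ball bundle. So if $\nabla$ is admissible, then $\vartheta^*\nabla$ is
admissible too, and $\alpha(\vartheta^*\nabla)=\vartheta^*\alpha(\nabla)$.

Finally, $\theta$ restricts to an automorphism of $Z$, which preserves Haar
measure because it is an involution. So if $c$ is a cutoff function on $TM^g$,
then so is $\vartheta^*c$. Since \eqref{eq I} is independent of the choices
made,
\[
I_g(D)=\int_{TM^g}(\vartheta^*c)\,\alpha(\vartheta^*\nabla)
=\int_{TM^g}\vartheta^*\bigl(c\,\alpha(\nabla)\bigr)=-I_g(D).
\]
This proves part (b), and completes the proof of Theorem \ref{thm main}.
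\hfill$\square$

\end{document}
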